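\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the classification of horocycle closures on nonpositively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Burniol Clotet's description of the orbit closures of the horocyclic flow on geometrically finite rank $1$ surfaces of nonpositive curvature. The argument follows the angle under which a point at infinity is seen from a single closed geodesic. It uses no prior result on the dynamics of the geodesic or horocyclic flow.
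\end{abstract}

\noindent Key words: horocyclic flow, nonpositive curvature, orbit closures, Busemann functions

\section{Introduction}

Throughout this article, $M$ is a complete connected surface whose curvature is nonpositive and not identically zero. Its fundamental group is assumed to be finitely generated ($M$ is \emph{geometrically finite}) and not cyclic ($M$ is \emph{nonelementary}). As in \cite{BC}, the surface is oriented, so that the horocyclic flow $h_s$ is defined on $T^1M$. The geodesic flow is denoted by $g_t$.

Such a surface has finitely many ends. By the work of Eberlein \cite{Eb79} and of Link, Peign\'e and Picaud \cite{LPP}, each of them is simple parabolic, exceptional parabolic, cylindrical or expanding. The little that we need about these types is stated in Section~\ref{sec:ends}.

Write $M=X/\Gamma$, where $X$ is the universal cover, and fix $o\in X$. The orbit $\Gamma o$ accumulates on a closed invariant subset $\Lambda$ of the circle at infinity $\partial X$, the \emph{limit set}. Let $\Omega^+\subset T^1M$ consist of the vectors whose lifts point to $\Lambda$. A geodesic ray of $M$ is \emph{eventually minimizing} if, once an initial segment is removed, it realizes the distance between any two of its points. Our purpose is to give a simple proof of the following theorem of Burniol Clotet.

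\begin{theorem}[{\cite[Theorem 1.1]{BC}}]\label{thm:main}
Let $v\in T^1M$, and consider the geodesic ray $g_{\R_+}v$.
\begin{enumerate}
\item If the ray is eventually minimizing and converges to a parabolic or cylindrical end, the orbit $h_\R v$ is periodic, and in particular compact.
\item If the ray is not eventually minimizing and converges to an exceptional parabolic or cylindrical end, then $\overline{h_\R v}=h_\R v\cup\Omega^+$.
\item If the ray converges to an expanding end, the orbit $h_\R v$ is closed and converges to the same end in both directions.
\item If the ray converges to no end, then $\overline{h_\R v}=\Omega^+$.
\end{enumerate}
\end{theorem}

Results of this kind go back to Hedlund \cite{He} in constant curvature. They were extended by Eberlein \cite{Eb77} to surfaces with the uniform visibility property, and by Dal'Bo \cite{Da00} to geometrically finite manifolds of negative curvature. In the present setting, Link, Peign\'e and Picaud \cite{LPP} obtained the density in $\Omega^+$ of the horocycles of $g_t$-periodic vectors. The proof in \cite{BC} goes through a study of half-horocycles modelled on that of Schapira \cite{Sc}. It relies on the Tits metric, the continuity of the Gromov product on $\Lambda$, the transitivity of the geodesic flow, the contraction of recurrent horocycles and the nonarithmeticity of the length spectrum. None of these is used here. On the other hand, we do not recover the finer results of \cite{BC} on half-horocycles.

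We deduce the density statements in items 2 and 4 from one criterion, in which $v$ is not required to belong to $\Omega^+$.

\begin{theorem}\label{thm:criterion}
Let $v\in T^1M$, and let $\xi\in\partial X$ be the point to which a lift of $v$ points. Then $\overline{h_\R v}\supset\Omega^+$ if and only if $\Gamma o$ meets every horoball centered at $\xi$.
\end{theorem}

The idea is the following. Let $\sigma$ be a lift of a closed geodesic with a self-crossing, and let $\theta_\xi(s)$ be the angle at $\sigma(s)$ between $\sigma$ and the direction of $\xi$. This angle increases from $0$ to $\pi$. We show that $\overline{h_\R v}$ contains a closed set which is invariant under the geodesic flow at all the times
\[
\int_\R\big(\cos\theta_\xi(s)-\cos\theta_\eta(s)\big)\,\dd s ,
\]
where $\xi$ and $\eta$ are nearby limit points. These numbers are visibly nonzero and small, so the set is invariant under the whole geodesic flow. The same monotone angle also takes care of expanding ends.

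Several ingredients are borrowed. For $v\in\Omega^+$, the criterion is that of Dal'Bo \cite{Da00} in negative curvature, and a version for our surfaces is \cite[Proposition 3.1]{BC}. Centers outside the limit set are considered, for homogeneous spaces, by Landesberg and Oh \cite{LO}. The first step of our proof is the reduction to a periodic vector used in \cite{Da00,BC}. Passing to a minimal set and enlarging its stabilizer is a classical device, as in the proof of Hedlund's theorem by Ghys that is presented in \cite{AD}. The integral above is a Liouville measure, whose relation with cross-ratios is due to Otal \cite{Ot}; it replaces the nonarithmeticity argument of \cite{Da99}. Finally, Lemmas \ref{lem:angle} and \ref{lem:limit} are two-dimensional forms of results of Ballmann on rank $1$ isometries \cite{Ba82,Ba95}, and a one-sided statement close to Lemma \ref{lem:angle} appears in \cite{BC}. We prove both lemmas directly.

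\section{Preliminaries}

\subsection{Boundary at infinity and horocycles}

We use the basic geometry of Hadamard manifolds, as found in \cite{Ba95,BH}: the convexity of the distance, the continuity of angles in the cone topology of $X\cup\partial X$, and the following fact \cite[Proposition II.9.3]{BH}. For distinct $x,y\in X$ and $\xi\in\partial X$,
\begin{equation}\label{eq:triangle}
\angle_x(y,\xi)+\angle_y(x,\xi)\le\pi .
\end{equation}
If equality holds and neither angle is zero, the segment $[x,y]$ and the rays from $x$ and $y$ to $\xi$ bound a convex Euclidean half-strip.

A \emph{Busemann function} centered at $\xi$ is a function
\[
b(x)=\lim_{t\to+\infty}\big(d(x,c(t))-t\big)+\text{constant},
\]
where $c$ is a ray pointing to $\xi$. It is convex and of class $C^2$, and $-\nabla b$ is the unit vector field pointing to $\xi$ \cite{HI}. In particular, $b$ is $1$-Lipschitz. Its sublevel sets are the horoballs centered at $\xi$. Its level sets, the horocycles, are properly embedded lines.

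Let $\B$ be the space of Busemann functions, with the topology of locally uniform convergence. Recording the center and the value at any fixed point of $X$ identifies $\B$ with $\partial X\times\R$. The group $\Gamma$ acts on $\B$ by $\gamma b=b\circ\gamma^{-1}$, and this action commutes with the addition of constants. The functions centered in $\Lambda$ form a closed invariant subset $\B_\Lambda$.

Let $\pi:T^1X\to X$ be the projection. For $u\in T^1X$, let $b_u$ be the Busemann function that vanishes at $\pi u$ and is centered at the point to which $u$ points. The map $u\mapsto b_u$ is continuous and equivariant. Its fibers are the orbits of the horocyclic flow, which moves the base point along $\{b_u=0\}$ at unit speed. We recall the usual duality.

\begin{lemma}\label{lem:duality}
Let $v,w\in T^1M$ have lifts $\tilde v,\tilde w$. Then $w\in\overline{h_\R v}$ if and only if $b_{\tilde w}\in\overline{\Gamma b_{\tilde v}}$.
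\end{lemma}

\begin{proof}
If $\gamma_nh_{s_n}\tilde v\to\tilde w$, then $\gamma_nb_{\tilde v}\to b_{\tilde w}$. Conversely, suppose that $b_n=\gamma_nb_{\tilde v}$ tends to $b_{\tilde w}$. Take the vector at $\pi\tilde w$ that points to the center of $b_n$, and apply the geodesic flow for the time $b_n(\pi\tilde w)$, which tends to $0$. The resulting vectors lie in $\gamma_nh_\R\tilde v$ and converge to $\tilde w$.
\end{proof}

\subsection{Angles along an axis}

Let $\sigma:\R\to X$ be an \emph{axis} of an element $a\in\Gamma$, that is, a unit speed geodesic with $a\sigma(s)=\sigma(s+\ell)$ for some $\ell>0$. Put $\sigma_\pm=\sigma(\pm\infty)$. For $\xi\in\partial X$, define
\[
\theta_\xi(s)=\angle_{\sigma(s)}(\sigma_+,\xi)\in[0,\pi].
\]
If $b$ is a Busemann function centered at $\xi$, then
\begin{equation}\label{eq:theta}
(b\circ\sigma)'(s)=-\cos\theta_\xi(s),\qquad \theta_{a\xi}(s)=\theta_\xi(s-\ell).
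\end{equation}
Since $b$ is convex, $\theta_\xi$ is nondecreasing.

Each half-plane $P$ bounded by $\sigma$ determines a component $I$ of $\partial X\setminus\{\sigma_-,\sigma_+\}$, its \emph{arc}. Both $P$ and $I$ are invariant under $a$, because $a$ preserves the orientation. For every $s$, the map $\xi\mapsto\theta_\xi(s)$ is a homeomorphism from $I$ to $(0,\pi)$. Hence \emph{the graphs of $\theta_\xi$ and $\theta_\eta$ are disjoint when $\xi$ and $\eta$ are distinct points of $I$}.

\begin{lemma}\label{lem:angle}
If $P$ is not flat, then every $\xi\in I$ satisfies $\theta_\xi(-\infty)=0$ and $\theta_\xi(+\infty)=\pi$.
\end{lemma}

\begin{proof}
Suppose that $\alpha=\theta_\xi(+\infty)<\pi$. Then $\theta_{a^{-n}\xi}(s)=\theta_\xi(s+n\ell)$ tends to $\alpha\in(0,\pi)$ for every $s$. So $a^{-n}\xi$ converges to a point $\eta\in I$ with $\theta_\eta\equiv\alpha$. By the equality case of \eqref{eq:triangle}, the rays from $\sigma(-n)$ and $\sigma(n)$ to $\eta$ bound a convex Euclidean half-strip. The union of these half-strips is a convex Euclidean half-plane with boundary $\sigma$. It contains every ray from $\sigma(0)$ into $P$, so $P$ is flat, a contradiction. For the other limit, reverse $\sigma$ and replace $a$ by $a^{-1}$.
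\end{proof}

\begin{lemma}\label{lem:axis}
Some element $a\in\Gamma$ has an axis $\sigma$ that is crossed transversally by a translate $\gamma_0\sigma$, $\gamma_0\in\Gamma$. Neither of the half-planes bounded by such an axis is flat.
\end{lemma}

\begin{proof}
The surface $M$ is the interior of a compact surface. Its Euler characteristic is negative: this follows from the Gauss--Bonnet formula if $M$ is closed, and otherwise from the fact that $\Gamma$ is free of rank at least $2$. Therefore some nontrivial free homotopy class contains no multiple of a simple closed curve; the classical example is a figure eight in a pair of pants (see \cite[Chapter 4]{Bu}).

No loop of this class lies in an annular neighborhood of an end, so all of them meet a fixed compact set. By the Arzel\`a--Ascoli theorem, the class contains a shortest loop, which is a closed geodesic. It is not a multiple of a simple curve, so it crosses itself transversally. Lifting to $X$ gives $a$, $\sigma$ and $\gamma_0$.

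By the convexity of the distance to $\sigma$, the geodesic $\gamma_0\sigma$ goes arbitrarily deep into each half-plane $P$ bounded by $\sigma$. It is an axis of $\gamma_0a\gamma_0^{-1}$, so every point of $X$ is sent into $P$ by a power of this isometry. If $P$ were flat, $X$ would be flat.
\end{proof}

\subsection{Limit set}\label{sec:limit}

In this section and in Section~\ref{sec:dense}, we fix $a$, $\sigma$, $\ell$ and $\gamma_0$ as in Lemma~\ref{lem:axis}, and we take $o=\sigma(0)$. We are free to \emph{reverse $\sigma$}, replacing $a$ by $a^{-1}$ at the same time. Lemma~\ref{lem:angle} applies on both sides of $\sigma$, so
\begin{equation}\label{eq:limits}
\theta_\xi(-\infty)=0\ \text{ if }\xi\ne\sigma_-,\qquad \theta_\xi(+\infty)=\pi\ \text{ if }\xi\neq\sigma_+ .
\end{equation}
It follows that
\begin{equation}\label{eq:NS}
\text{if }\ \xi_n\to\xi\ne\sigma_-\ \text{ and }\ k_n\to+\infty,\ \text{ then }\ a^{k_n}\xi_n\to\sigma_+ .
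\end{equation}
Indeed, by monotonicity, the upper limit of $\theta_{a^{k_n}\xi_n}(0)=\theta_{\xi_n}(-k_n\ell)$ is at most $\theta_\xi(s)$ for every $s$, so it is $0$. The same holds with $\sigma$ reversed.

\begin{lemma}\label{lem:limit}
Let $L\subset\partial X$ be nonempty, closed and $\Gamma$-invariant. Then $L$ has a nonisolated point different from $\sigma_\pm$, and $L\supset\Lambda$.
\end{lemma}

\begin{proof}
The points $\gamma_0\sigma_\pm$ are outside $\{\sigma_-,\sigma_+\}$, so $L$ contains a point $\xi$ outside this pair. By \eqref{eq:NS}, $a^n\xi\to\sigma_\pm$ as $n\to\pm\infty$. Thus $\sigma_-$ and $\sigma_+$ are nonisolated points of $L$, and so is $\gamma_0\sigma_+$.

Now let $\eta=\lim\gamma_no$ be a limit point. Passing to a subsequence and reversing $\sigma$ if necessary, we may assume that $x_n=\gamma_n^{-1}o$ converges to a point $\zeta\in\partial X\setminus\{\sigma_+\}$. For fixed $s$, inequality \eqref{eq:triangle} gives
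\[
\angle_{x_n}(o,\sigma_+)\le\angle_{x_n}(o,\sigma(s))+\pi-\angle_{\sigma(s)}(x_n,\sigma_+).
\]
The first angle on the right tends to $0$, since $x_n$ goes to infinity, and the second tends to $\theta_\zeta(s)$. Letting $s\to+\infty$ and using \eqref{eq:limits}, we find that
\[
\angle_o(\gamma_no,\gamma_n\sigma_+)=\angle_{x_n}(o,\sigma_+)\longrightarrow0 .
\]
Hence $\eta=\lim\gamma_n\sigma_+$ belongs to $L$.
\end{proof}

\subsection{Ends}\label{sec:ends}

The types of ends named in Theorem~\ref{thm:main} enter the proof only through the following description.

\begin{theorem}[\cite{Eb79,LPP}]\label{thm:ends}
Each end of $M$ has a closed neighborhood $U$ homeomorphic to $S^1\times[0,+\infty)$ with the following properties. If $\tilde U$ is a component of the preimage of $U$ in $X$, its stabilizer in $\Gamma$ is an infinite cyclic group $\langle p\rangle$, and:
\begin{enumerate}
\item if the end is parabolic or cylindrical, then $\tilde U=\{b_0\le0\}$ for a Busemann function $b_0$ with $pb_0=b_0$;
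\item if the end is expanding, then $\tilde U$ is a nonflat half-plane bounded by an axis of $p$.
\end{enumerate}
\end{theorem}

Two translates of $\tilde U$ are equal or disjoint, and $\partial\tilde U/\langle p\rangle=\partial U$ is compact. For $x\in\tilde U$, the \emph{depth} $d(x,\partial\tilde U)$ equals the distance in $M$ from the projection of $x$ to $\partial U$. So a curve converges to the end exactly when it has a lift that is eventually in $\tilde U$, with depth tending to infinity. If a geodesic ray of $X$ has this property, then so does every ray asymptotic to it.

\section{Proofs of the results}

\subsection{Dense orbits}\label{sec:dense}

By Lemma~\ref{lem:duality}, Theorem~\ref{thm:criterion} is equivalent to the next statement. Its hypothesis does not depend on $o$, because Busemann functions are $1$-Lipschitz.

\begin{proposition}\label{prop:dense}
A function $b\in\B$ satisfies $\overline{\Gamma b}\supset\B_\Lambda$ if and only if $\inf_{\gamma\in\Gamma}b(\gamma o)=-\infty$.
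\end{proposition}

\begin{proof}
The condition is necessary, since the functions of $\B_\Lambda$ take arbitrarily negative values at $o$. Assume from now on that it holds.

\medskip
\textit{Step 1. The set $\overline{\Gamma b}$ contains a function centered at an end point of $\sigma$.}
Choose $b_n\in\Gamma b$ with $b_n(o)\to-\infty$. After extracting a subsequence and possibly reversing $\sigma$, we may assume that $b_n(o)<0$ and that the centers $\xi_n$ and their limit are different from $\sigma_-$. By \eqref{eq:theta} and \eqref{eq:limits}, the numbers
\[
(a^kb_n)(o)=b_n(\sigma(-k\ell))
\]
tend to $+\infty$ with $k$, and they change by at most $\ell$ at each step. Hence one of them, say for $k=k_n\ge0$, lies in $[0,\ell]$. We have $k_n\ell\ge-b_n(o)\to+\infty$. By \eqref{eq:NS}, a subsequence of $a^{k_n}b_n$ converges to a function $b_+$ centered at $\sigma_+$.

\medskip
\textit{Step 2. Choice of a minimal set.}
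Since $ab_+=b_++\ell$, the set $\overline{\Gamma b_+}\subset\overline{\Gamma b}$ is invariant under the group $\Gamma\times\ell\Z$, where $\ell\Z$ acts by adding constants. The quotient $\B/\ell\Z$ is compact. By Zorn's lemma, $\overline{\Gamma b_+}$ contains a set $Y$ that is minimal among the nonempty closed $(\Gamma\times\ell\Z)$-invariant sets. Consider the closed subgroup
\[
T=\{t\in\R:\ Y+t=Y\}.
\]
Each $Y+t$ is also minimal, so it is equal to $Y$ or disjoint from it. Consequently,
\begin{equation}\label{eq:T}
\text{if $f$ and $f+t$ both belong to $Y$, then $t\in T$.}
\end{equation}
The set $L$ of centers of elements of $Y$ is $\Gamma$-invariant, and it is compact because $Y/\ell\Z$ is. By Lemma~\ref{lem:limit}, $L\supset\Lambda$. It is therefore enough to prove that $T=\R$, for then $Y\supset\B_\Lambda$.

\medskip
\textit{Step 3. Small nonzero integrals.}
By Lemma~\ref{lem:limit}, one of the two arcs of $\sigma$, call it $I$, contains a nonisolated point $\xi$ of $L$. We have $a\xi\neq\xi$ by \eqref{eq:NS}, so the open subarc $J\subset I$ between $a\xi$ and $a^{-1}\xi$ contains $\xi$. Since the graphs of the functions $\theta_\eta$, $\eta\in I$, are disjoint, every $\eta\in J$ satisfies
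\[
\theta_\xi(s-\ell)<\theta_\eta(s)<\theta_\xi(s+\ell)\qquad\text{for all }s\in\R .
\]
Thus $|\cos\theta_\xi(s)-\cos\theta_\eta(s)|$ is bounded by $\cos\theta_\xi(s-\ell)-\cos\theta_\xi(s+\ell)$. The integral of this last function telescopes, and equals $4\ell$ by \eqref{eq:limits}. So
\[
m(\eta)=\int_\R\big(\cos\theta_\xi(s)-\cos\theta_\eta(s)\big)\,\dd s
\]
is defined for $\eta\in J$, and $m(\eta)\to0$ as $\eta\to\xi$ by dominated convergence. If $\eta\ne\xi$, the integrand never vanishes, so $m(\eta)\ne0$.

\medskip
\textit{Step 4. If $\eta\in J\cap L$, then $m(\eta)\in T$.}
Take $f_\xi,f_\eta\in Y$ centered at $\xi$ and $\eta$, and set $u=(f_\eta-f_\xi)\circ\sigma$. By \eqref{eq:theta}, $u'$ is the integrand above. Hence $u$ has finite limits at $\pm\infty$, and $m(\eta)=u(+\infty)-u(-\infty)$.

Choose integers $j_n$ such that $a^{-n}f_\xi+j_n\ell$ takes a value in $[0,\ell]$ at $o$. The two functions
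\[
a^{-n}f_\xi+j_n\ell\qquad\text{and}\qquad a^{-n}f_\eta+j_n\ell
\]
belong to $Y$. As $n\to+\infty$, their centers both tend to $\sigma_-$, and the difference of their values at $o$, which is $u(n\ell)$, tends to $u(+\infty)$. Along a subsequence, they therefore converge to $f$ and $f+u(+\infty)$, for some $f\in Y$. By \eqref{eq:T}, $u(+\infty)\in T$. Letting $n\to-\infty$ instead, we get $u(-\infty)\in T$. So $m(\eta)\in T$.

\medskip
\textit{Conclusion.} As $\xi$ is not isolated in $L$, the closed group $T$ contains arbitrarily small nonzero numbers. Hence $T=\R$.
\end{proof}

\begin{remark}
Finite generation was used only in Lemma~\ref{lem:axis}. If $\Gamma$ is infinitely generated, it is free, and we can apply that lemma to the quotient of $X$ by a subgroup of rank $2$. So Theorem~\ref{thm:criterion} remains true in that case.
\end{remark}

\subsection{Horocycles and ends}

In this section, $g_{\R_+}v$ converges to an end, and $U$, $\tilde U$ and $p$ are given by Theorem~\ref{thm:ends}. We choose a lift $\tilde v$ whose geodesic ray $c$ is eventually in $\tilde U$, with depth tending to infinity. We write $\xi=c(+\infty)$ and $b=b_{\tilde v}$, so that $b(c(t))=-t$.

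\begin{proposition}\label{prop:parabolic}
Suppose that the end is parabolic or cylindrical, and let $\xi_0$ be the center of $b_0$.
\begin{enumerate}
\item If $\xi=\xi_0$, then $g_{\R_+}v$ is eventually minimizing and $h_\R v$ is periodic.
\item If $\xi\ne\xi_0$, then $g_{\R_+}v$ is not eventually minimizing and $\overline{\Gamma b}=\Gamma b\cup\B_\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The depth of $x\in\tilde U$ is $-b_0(x)$. If $\xi=\xi_0$, the distance from $g_{\R_+}v$ to $\partial U$ eventually grows at unit speed, so the ray is eventually minimizing. Moreover, $b-b_0$ is constant, so $pb=b$. Then $p\tilde v=h_s\tilde v$ for some $s\neq0$, and $v$ is periodic.

Suppose that $\xi\neq\xi_0$. Take the base point $o$ on $\partial\tilde U$, and choose $C$ such that every $y\in\partial\tilde U$ satisfies $d(y,\langle p\rangle o)\le C$ and $d(y,py)\le C$. The convex function $b_0\circ c$ has derivative $-\kappa$ at $0$, where $\kappa=\cos\angle_{c(0)}(\xi,\xi_0)<1$. So, for large $t$,
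\[
d(c(t),\Gamma o)\le-b_0(c(t))+C\le\kappa t+C',
\]
with $C'=C-b_0(c(0))$. This shows that $g_{\R_+}v$ is not eventually minimizing. It also shows that $b$ takes a value at most $-t+\kappa t+C'$ on $\Gamma o$, for every large $t$. By Proposition~\ref{prop:dense}, $\overline{\Gamma b}\supset\Gamma b\cup\B_\Lambda$.

For the opposite inclusion, we first check that $p$ fixes $\xi$. Every $x\in\tilde U$ lies on the ray from some $y\in\partial\tilde U$ to $\xi_0$. This ray is asymptotic to its image under $p$, so $d(x,px)\le d(y,py)\le C$. Hence $c$ and $pc$ are asymptotic, and $pb=b+\tau$ for a constant $\tau$. In particular, $\langle p\rangle b=b+\tau\Z$ is closed in $\B$.

Now let $\gamma_nb$ converge to a function $f$ centered at $\eta$. The ray from $o$ to $\gamma_n\xi$ starts outside the interior of $\gamma_n\tilde U$ and eventually lies in it. So it meets $\gamma_n\partial\tilde U$ at a point $x_n$, and $d(x_n,\gamma_np^{k_n}o)\le C$ for some $k_n\in\Z$. If $(x_n)$ is unbounded, a subsequence converges to $\lim\gamma_n\xi=\eta$; then $\eta\in\Lambda$ and $f\in\B_\Lambda$. If $(x_n)$ is bounded, $\gamma_np^{k_n}$ is equal to a fixed $\gamma$ along a subsequence; then $f$ belongs to the closed set $\gamma\langle p\rangle b\subset\Gamma b$.
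\end{proof}

\begin{proposition}\label{prop:expanding}
If the end is expanding, then $h_sv$ converges to it as $s\to\pm\infty$.
\end{proposition}

\begin{proof}
This time, let $\sigma$ be the axis of $p$ that bounds $\tilde U$, and let $N$ be the closed half-plane on its other side. Since the depth of $c$ tends to infinity, $\xi$ lies in the arc of $\tilde U$. By Lemma~\ref{lem:angle} and \eqref{eq:theta}, $(b\circ\sigma)'(s)\to\pm1$ as $s\to\pm\infty$. So $b\circ\sigma$ tends to $+\infty$ in both directions.

The ray from a point $x\in N$ to $\xi$ meets $\sigma$ at a point $y$, and $b(x)=d(x,y)+b(y)$. Therefore $N\cap\{b\le R\}$ is compact for every $R$. A point of the horocycle $\{b=0\}$ that is within distance $R$ of $N$ is within distance $R$ of this compact set. Since the horocycle is properly embedded, $d(\pi h_s\tilde v,N)\to+\infty$ as $|s|\to\infty$. In other words, $\pi h_s\tilde v$ is eventually in $\tilde U$ and its depth tends to infinity.
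\end{proof}

\subsection{Closure of horocyclic orbits}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items 1 and 2 follow from Proposition~\ref{prop:parabolic} and Lemma~\ref{lem:duality}. Item 3 follows from Proposition~\ref{prop:expanding}, since an orbit that leaves every compact set in both directions is closed.

In item 4, the ray returns to a compact subset of $M$ at times $t_n\to+\infty$, for otherwise it would converge to an end. Let $\tilde v$ be a lift of $v$, with geodesic ray $c$. There are $\gamma_n\in\Gamma$ and $C>0$ with $d(c(t_n),\gamma_no)\le C$. On the one hand, $c(+\infty)=\lim\gamma_no$ is a limit point, so $\overline{\Gamma b_{\tilde v}}\subset\B_\Lambda$. On the other hand, $b_{\tilde v}(\gamma_no)\le C-t_n\to-\infty$, so $\overline{\Gamma b_{\tilde v}}\supset\B_\Lambda$ by Proposition~\ref{prop:dense}. Lemma~\ref{lem:duality} gives $\overline{h_\R v}=\Omega^+$.
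\end{proof}

\end{document}
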